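\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\renewcommand{\baselinestretch}{1.15}

\title{{\sc A coupling proof of the moving block bootstrap central limit theorem for autocovariance operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pilavakis, Paparoditis and Sapatinas that the moving block bootstrap is consistent for the sample autocovariance operator of a functional time series. Up to a negligible incomplete block, the bootstrap law is at least as close to the Gaussian limit, in the Mallows metric, as the empirical law of the block sums. The latter is compared with an independent Gaussian sample by a coupling. No lag-window estimator is analysed, and neither a Lindeberg condition nor a tightness criterion is checked for the bootstrap. The proof needs only $L^4$-$m$-approximability and a block length $b\to\infty$ with $b=o(n)$, in place of an additional rate condition and $b=o(n^{1/3})$. Validity of the associated two-sample test follows. Its formulation in the Kolmogorov distance requires a non-degenerate limit, as we show by an example.

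\medskip
\noindent
{\em Some key words:} {\sc Autocovariance Operator; Coupling; Functional Time Series; Mallows Metric; Moving Block Bootstrap.}
\end{abstract}

\section{\sc Introduction}

The second order structure of a stationary sequence of random curves is described by its autocovariance operators. Under the $L^4$-$m$-approximability condition of H\"ormann and Kokoszka (2010), their sample versions are asymptotically Gaussian; see Kokoszka and Reimherr (2013) for lag zero. The covariance of the limit involves fourth moments at all lags, which makes resampling attractive. Pilavakis {\em et al.} (2020) applied the moving block bootstrap (MBB) of K\"unsch (1989) and Liu and Singh (1992) to tensor products of the centred observations. Their main result, Theorem~2.1 of that paper, is a bootstrap central limit theorem (CLT). From it they deduce the validity of a test for equality of two lag-zero autocovariance operators.

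\medskip
Their proof expands the bootstrap variance of each scalar projection into a lag-window estimator and boundary terms. It then verifies Lindeberg's condition, and carries out a second expansion to pass from projections to the whole space. The two expansions rest on two consistency lemmas, proved in a supplement. The result assumes an additional rate for the approximation errors and a block length $b=o(n^{1/3})$.

\medskip
We replace these steps by one estimate in the Mallows (quadratic Wasserstein) metric. The bootstrap statistic is essentially a normalised sum of independent, centred draws from the empirical law of the block sums. Forming such sums does not increase Mallows distances, and it leaves a centred Gaussian law unchanged. So it is enough to show that this empirical law is nearly Gaussian. If each block is given its own independent copy of the past, its normalised sum moves by $O(b^{-1/2})$, and disjoint blocks become independent. The ordinary CLT allows us to exchange the independent sums for Gaussian elements, and the law of large numbers finishes the proof. The bootstrap part of this argument is the same in a Hilbert space as on the real line.

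\medskip
The ingredients have a long history. The use of the Mallows metric in this way is due to Bickel and Freedman (1981), for independent data. That the block bootstrap law of a mean is a self-convolution of the subsampling law was noted by Politis {\em et al.} (1999) and developed by Tewes {\em et al.} (2019), whose work is the closest to ours in method. For real-valued statistics, their Theorem~1 derives bootstrap consistency from convergence of the subsampling law and of its variance. Inequality~\eqref{eq:contract} below is a Hilbert space form of that principle. Consistency for all $b\to\infty$ with $b=o(n)$ was obtained for real-valued, strongly mixing sequences by Radulovi\'c (1996). Splitting an $m$-dependent sequence into independent subsequences goes back at least to Hoeffding (1963); see Zhai {\em et al.} (2026) for a recent use with overlapping blocks. Our contribution is to combine these devices so that the empirical law of the block sums is controlled directly in the Mallows metric, with no separate treatment of its covariance operator.

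\medskip
For means of Hilbert space-valued time series, Dehling {\em et al.} (2015) treated non-overlapping blocks, and Pilavakis {\em et al.} (2019) treated moving blocks with $b=o(n^{1/2})$. Sharipov and Wendler (2020), working with non-overlapping blocks, reduced the bootstrap for covariance operators to the bootstrap for the means of the observations and of their tensor products. We use the same reduction. Since the difficulty lies in the result for means, we prove that result here and quote no bootstrap theorem. We also include a short proof of the ordinary CLT by the martingale method of Gordin (1969).

\medskip
Section~\ref{sec:clt} contains the setting and the bootstrap CLT, and Section~\ref{sec:test} its application to testing. All proofs are in Section~\ref{sec:proofs}. The procedures are those of Pilavakis {\em et al.} (2020), where numerical results can be found.

\section{\sc The bootstrap for autocovariance operators}
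\label{sec:clt}

\subsection{\sc Preliminaries and Assumptions}

Let $H$ be a real separable Hilbert space, for instance $L^2([0,1])$. For a random element $V$, write $\Law(V)$ for its law and $\|V\|_p=(\E\|V\|^p)^{1/p}$. The Hilbert-Schmidt operators on $H$ form another separable Hilbert space $\mathcal{S}$. It contains $x\otimes y=\langle x,\cdot\rangle y$ for $x,y\in H$, and $\|x\otimes y\|_{HS}=\|x\|\|y\|$. For laws $F$ and $F'$ with finite second moments on a separable Hilbert space, the Mallows distance is
\[
W(F,F')=\inf\{\|V-V'\|_2:\ \Law(V)=F,\ \Law(V')=F'\}.
\]

Suppose that $V_t=f(\delta_t,\delta_{t-1},\ldots)$, $t\in\Z$, where $f$ is measurable and the innovations $\delta_t$ are independent and identically distributed (i.i.d.). Define $V_{t,m}$ by keeping $\delta_t,\ldots,\delta_{t-m+1}$ and taking all earlier innovations from an independent copy of the sequence $(\delta_s)$. The process $(V_t)$ is {\em $L^p$-$m$-approximable} if
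\[
\|V_0\|_p<\infty\qquad\text{and}\qquad\sum_{m\ge1}\|V_0-V_{0,m}\|_p<\infty.
\]

\begin{ass}\label{as:L4}
The $H$-valued process $(X_t,\,t\in\Z)$ is $L^4$-$m$-approximable.
\end{ass}

Fix a lag $h\ge0$; negative lags follow by taking adjoints, which is an isometry of $\mathcal{S}$. Put $\mu=\E X_0$ and
\[
\Y_t=(X_t-\mu)\otimes(X_{t+h}-\mu),\qquad \C_h=\E\Y_0,\qquad
\Gamma_h=\sum_{s\in\Z}\E[(\Y_0-\C_h)\otimes(\Y_s-\C_h)].
\]
For observations $X_1,\ldots,X_n$ with average $\overline X_n$, the sample autocovariance operator is
\[
\widehat\C_h=\frac1n\sum_{t=1}^{n-h}\widehat\Y_t,\qquad
\widehat\Y_t=(X_t-\overline X_n)\otimes(X_{t+h}-\overline X_n).
\]

\subsection{\sc The Bootstrap CLT}
\label{ssec:mbb}

The MBB with block length $b=b(n)<n-h$ has the following steps.
\begin{enumerate}[label={\it Step \arabic*}:,leftmargin=*]
\item Draw $I_1,I_2,\ldots$ uniformly from $\{1,\ldots,n-h-b+1\}$, independently of each other and of the data.
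\item Set $\widehat\Y^*_{(j-1)b+i}=\widehat\Y_{I_j+i-1}$ for $1\le i\le b$ and $j\ge1$, and keep the first $n-h$ terms.
\item Compute $\widehat\C^*_h=n^{-1}\sum_{t=1}^{n-h}\widehat\Y^*_t$.
\end{enumerate}
We do not assume that $b$ divides $n-h$. The symbols $P^*$, $\E^*$ and $\Law^*$ denote probability, expectation and law given the data, and $\Rightarrow$ denotes weak convergence.

\begin{thm}\label{thm:main}
Let Assumption~\ref{as:L4} hold, let $h\ge0$ be fixed, and let $b^{-1}+b/n\to0$. Then $\Gamma_h$ is the covariance operator of a centred Gaussian law $\gamma_h$ on $\mathcal{S}$ and, as $n\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item $\Law\big(\sqrt n(\widehat\C_h-\C_h)\big)\Rightarrow\gamma_h$;
\item $W\big(\Law^*(\sqrt n(\widehat\C_h^*-\E^*\widehat\C_h^*)),\gamma_h\big)\to0$ in probability.
\end{enumerate}
Consequently, for every metric $d$ that metrizes weak convergence of laws on $\mathcal{S}$,
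\begin{equation}\label{eq:main}
d\Big(\Law^*\big(\sqrt n(\widehat\C_h^*-\E^*\widehat\C_h^*)\big),\ \Law\big(\sqrt n(\widehat\C_h-\C_h)\big)\Big)\to0\quad\text{in probability.}
\end{equation}
\end{thm}

\begin{remark}
Theorem~2.1 of Pilavakis {\em et al.} (2020) is assertion~\eqref{eq:main} under the additional conditions $m\|X_0-X_{0,m}\|_4\to0$ and $b=o(n^{1/3})$. Consistency of the bootstrap covariance operator, which is an input to their proof, is here a consequence of (ii). Indeed, the trace norm of $\E[V\otimes V]-\E[V'\otimes V']$ is at most $\|V-V'\|_2(\|V\|_2+\|V'\|_2)$.
\end{remark}

\section{\sc Testing equality of two lag-zero autocovariance operators}
\label{sec:test}

\subsection{\sc The Testing Procedure}

Consider two independent time series $X_{i,1},\ldots,X_{i,n_i}$, $i=1,2$, and put $M=n_1+n_2$. We take $h=0$ and add the index $i$ to the notation of Section~\ref{sec:clt}. The hypothesis $H_0:\C_{1,0}=\C_{2,0}$ is tested by means of
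\[
T_M=\frac{n_1n_2}{M}\|\widehat\C_{1,0}-\widehat\C_{2,0}\|_{HS}^2,
\]
with a critical value obtained as follows.
\begin{enumerate}[label={\it Step \arabic*}:,leftmargin=*]
\item Resample the two series of tensor products independently, as in Section~\ref{ssec:mbb}, with block lengths $b_1$ and $b_2$.
\item Set $\Y^*_{i,t}=\overline\Y_M+\widehat\Y^*_{i,t}-\E^*\widehat\Y^*_{i,t}$, where $\overline\Y_M$ is the average of all $M$ operators $\widehat\Y_{i,t}$.
\item Reject $H_0$ at level $\alpha$ when $T_M$ exceeds the conditional $(1-\alpha)$-quantile of
\[
T_M^*=\frac{n_1n_2}{M}\Big\|\frac1{n_1}\sum_{t=1}^{n_1}\Y^*_{1,t}-\frac1{n_2}\sum_{t=1}^{n_2}\Y^*_{2,t}\Big\|_{HS}^2.
\]
\end{enumerate}

\subsection{\sc Validity of the Test}

To cover the null hypothesis and the alternative in one statement, let $T_M^0$ be $T_M$ with each $\widehat\C_{i,0}$ replaced by $\widehat\C_{i,0}-\C_{i,0}$. Under $H_0$ we have $T_M^0=T_M$.

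\begin{thm}\label{thm:test}
Let both processes satisfy Assumption~\ref{as:L4}. Suppose that $\min\{n_1,n_2\}\to\infty$, $n_1/M\to\theta\in(0,1)$ and $b_i^{-1}+b_i/n_i\to0$ for $i=1,2$. Put $T=\|\sqrt{1-\theta}\,G_1-\sqrt\theta\,G_2\|_{HS}^2$, where $G_1,G_2$ are independent, centred and Gaussian, with covariance operators $\Gamma_{1,0},\Gamma_{2,0}$. Then $\Law(T_M^0)\Rightarrow\Law(T)$, and $\Law^*(T_M^*)\Rightarrow\Law(T)$ in probability. If $\Gamma_{1,0}$ and $\Gamma_{2,0}$ are not both zero, then
\begin{equation}\label{eq:kolm}
\sup_{x\in\mathbb{R}}\big|P^*(T_M^*\le x)-P(T_M^0\le x)\big|\to0\quad\text{in probability.}
\end{equation}
\end{thm}

\begin{remark}
By Theorem~\ref{thm:test}, the critical value is bounded in probability whether or not $H_0$ holds. When $H_0$ fails, Theorem~\ref{thm:main}(i) gives $T_M\to\infty$ in probability. The test is therefore consistent.
\end{remark}

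\begin{remark}\label{rem:degenerate}
Assertion~\eqref{eq:kolm} is the conclusion of Theorem~3.1 of Pilavakis {\em et al.} (2020), where the case $\Gamma_{1,0}=\Gamma_{2,0}=0$ is not explicitly excluded. It has to be excluded. Let $n_1=n_2=n$ and $X_{i,t}=\varepsilon_{i,t}v$, with independent symmetric signs $\varepsilon_{i,t}$ and a unit vector $v$. Then $H_0$ and their dependence assumptions hold, but \eqref{eq:kolm} fails for all admissible block lengths. This is verified at the end of Section~\ref{sec:proofs}. Theorem~\ref{thm:main} needs no such restriction.
\end{remark}

\section{\sc Appendix : Proofs}
\label{sec:proofs}

Besides textbook facts on weak convergence, we use three classical results. The first two concern laws with finite second moments on a separable Hilbert space.
\begin{enumerate}[label=(F\arabic*)]
\item $W$ is a metric, and the infimum defining it is attained. Moreover, $W(F_n,F)\to0$ if and only if $F_n\Rightarrow F$ and $\int\|x\|^2\,\mathrm{d}F_n\to\int\|x\|^2\,\mathrm{d}F$ (Bickel and Freedman, 1981, Lemmas~8.1 and~8.3).
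\item If $\widehat F_\ell$ is the empirical law of the first $\ell$ terms of an i.i.d.\ sequence with law $F$, then $W(\widehat F_\ell,F)\to0$ almost surely (Bickel and Freedman, 1981, Lemma~8.4).
\item If $(\eta_t)$ are real, stationary, ergodic, square integrable martingale differences, then $n^{-1/2}\sum_{t=1}^n\eta_t$ converges in law to $N(0,\E\eta_0^2)$ (Billingsley, 1961; Ibragimov, 1963).
\end{enumerate}
The convergence in (F2) also holds in mean square. Indeed, $W^2(\widehat F_\ell,F)$ is bounded by $2\int\|x\|^2\,\mathrm{d}\widehat F_\ell+2\int\|x\|^2\,\mathrm{d}F$, which converges in mean and so is uniformly integrable.

\medskip
In the next two lemmas, $(Z_t)$ is a centred $L^2$-$m$-approximable process in a separable Hilbert space, and
\[
a_m=\|Z_0-Z_{0,m}\|_2,\qquad A=\sum_{m\ge1}a_m,\qquad S_n=\sum_{t=1}^nZ_t,\qquad \pi_n=\Law(S_n/\sqrt n).
\]
The first lemma is the ordinary CLT. It is known (compare Horv\'ath {\em et al.}, 2013, Theorem~1), and is proved only for completeness.

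\begin{lemma}\label{lem:clt}
There is a centred Gaussian law $\gamma$ with covariance operator $\sum_{s\in\Z}\E[Z_0\otimes Z_s]$, and $W(\pi_n,\gamma)\to0$. In particular, $c=\sup_n\|S_n\|_2/\sqrt n$ is finite and $\int\|x\|^2\,\mathrm{d}\gamma\le c^2$.
\end{lemma}

\begin{proof}
Let $\F_t=\sigma(\delta_s,\,s\le t)$. As $Z_{m,m}$ is centred and independent of $\F_0$, we have $\|\E(Z_m\mid\F_0)\|_2\le a_m$. Hence $Q_t=\sum_{m\ge1}\E(Z_{t+m}\mid\F_t)$ converges in mean square and $\|Q_t\|_2\le A$. Since $\E(Z_t+Q_t\mid\F_{t-1})=Q_{t-1}$, the elements $D_t=Z_t+Q_t-Q_{t-1}$ are martingale differences. They are stationary and ergodic, being a fixed function of $(\delta_t,\delta_{t-1},\ldots)$. Their sums $\widetilde S_n=\sum_{t=1}^nD_t$ satisfy $\|S_n-\widetilde S_n\|_2\le2A$.

Let $G$ be centred Gaussian with the covariance operator of $D_0$, and put $\gamma=\Law(G)$. Let $\Pi$ be an orthogonal projection of finite rank. By (F3) and the Cram\'er-Wold device, $\Pi\widetilde S_n/\sqrt n$ converges in law to $\Pi G$. The second moments are equal, so the convergence holds in $W$. By orthogonality of martingale differences, both $(\widetilde S_n-\Pi\widetilde S_n)/\sqrt n$ and $G-\Pi G$ have second moment $\|D_0-\Pi D_0\|_2^2$. Therefore
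\[
\limsup_{n\to\infty}W(\pi_n,\gamma)\le2\|D_0-\Pi D_0\|_2,
\]
and the right side tends to zero as $\Pi$ increases to the identity. Finally, $\|\E[Z_0\otimes Z_s]\|_{HS}\le\|Z_0\|_2\,a_{|s|}$ for $s\ne0$. The covariance series thus converges absolutely, and for every $y$,
\[
\E\langle G,y\rangle^2=\lim_{n\to\infty}n^{-1}\E\langle S_n,y\rangle^2=\sum_{s\in\Z}\E[\langle Z_0,y\rangle\langle Z_s,y\rangle].\qedhere
\]
\end{proof}

For a stretch $V_1,\ldots,V_n$, let $N=n-b+1$, let $I_1,I_2,\ldots$ be independent and uniform on $\{1,\ldots,N\}$, and write
\[
V^*_{(j-1)b+i}=V_{I_j+i-1}\quad(1\le i\le b),\qquad R_n(V)=\frac1{\sqrt n}\sum_{t=1}^n(V_t^*-\E^*V_t^*).
\]
For fixed indices $I_j$, the map $R_n$ is linear and vanishes on constant sequences. The following lemma is the core of the argument.

\begin{lemma}\label{lem:boot}
Let $e_\ell=\|W(\widehat\gamma_\ell,\gamma)\|_2$, where $\widehat\gamma_\ell$ is the empirical law of $\ell$ independent draws from $\gamma$. If $N\ge b$, then
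\begin{equation}\label{eq:bound}
\big\|W(\Law^*(R_n(Z)),\gamma)\big\|_2\le\frac{A}{\sqrt b}+W(\pi_b,\gamma)+\sup_{\ell\ge\lfloor N/b\rfloor}e_\ell+c\sqrt{\frac{2b}{n}}.
\end{equation}
The right side tends to zero whenever $b^{-1}+b/n\to0$.
\end{lemma}

\begin{proof}
Let $U_t=b^{-1/2}(Z_t+\cdots+Z_{t+b-1})$, and let $F$ be the empirical law of $U_1,\ldots,U_N$.

\smallskip
{\em Reduction to one block.} Fix the data and write $n=qb+r$ with $0\le r<b$. Then
\[
\sqrt n\,R_n(Z)=\sqrt b\sum_{j=1}^q(U_j^*-\E^*U_j^*)+(B^*-\E^*B^*),
\]
where the $U_j^*=U_{I_j}$ have law $F$, $B^*$ is the sum of the $r$ terms in the incomplete block, and these $q+1$ elements are independent. Realise them so that each $U_j^*$ belongs to an optimal coupling $(U_j^*,G_j)$ of $F$ and $\gamma$, and add an element $G_0$ with law $\gamma$. Take the $q$ pairs, $B^*$ and $G_0$ to be mutually independent. The element $n^{-1/2}(\sqrt b\sum_{j=1}^qG_j+\sqrt r\,G_0)$ has law $\gamma$, and we couple $R_n(Z)$ with it. Second moments of independent centred elements add, and centring $U_j^*-G_j$ or $B^*$ does not increase its second moment. Hence
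\[
n\,W^2(\Law^*(R_n(Z)),\gamma)\le qb\,W^2(F,\gamma)+\E^*\|B^*\|^2+rc^2.
\]
By stationarity, $\E\,\E^*\|B^*\|^2=\E\|S_r\|^2\le rc^2$. Taking expectations therefore gives
\begin{equation}\label{eq:contract}
\E W^2(\Law^*(R_n(Z)),\gamma)\le\E W^2(F,\gamma)+2c^2b/n.
\end{equation}

\smallskip
{\em Coupling of the blocks.} For each $t$, take a new independent copy $(\delta_s^{(t)},\,s\in\Z)$ of the innovation sequence. Define $U_t'$ as $U_t$ with $\delta_s$ replaced by $\delta_s^{(t)}$ for all $s<t$. Then $U_t'$ has law $\pi_b$. The $m$-th summand of the block keeps its $m$ most recent innovations, so
\[
\|U_t-U_t'\|_2\le b^{-1/2}(a_1+\cdots+a_b)\le A/\sqrt b.
\]
Let $J$ be a residue class modulo $b$ in $\{1,\ldots,N\}$. Denote by $F_J$ and $F_J'$ the empirical laws of $(U_t,\,t\in J)$ and $(U'_t,\,t\in J)$. Matching $U_t$ with $U_t'$ shows that $W^2(F_J,F_J')\le|J|^{-1}\sum_{t\in J}\|U_t-U_t'\|^2$, and so
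\[
\|W(F_J,F_J')\|_2\le A/\sqrt b.
\]
The $U_t'$, $t\in J$, depend on disjoint sets of innovations and are therefore i.i.d. To evaluate $\|W(F_J',\gamma)\|_2$, we may thus realise them as the first components of independent optimal couplings of $\pi_b$ and $\gamma$. The second components form an i.i.d.\ sample from $\gamma$. Matching again, and using the triangle inequality, we obtain
\[
\|W(F_J',\gamma)\|_2\le W(\pi_b,\gamma)+e_{|J|}.
\]
Now $F=\sum_J(|J|/N)F_J$, and the corresponding mixture of couplings of $F_J$ and $\gamma$ is a coupling of $F$ and $\gamma$. Since $|J|\ge\lfloor N/b\rfloor$ for each of the $b$ classes,
\[
\E W^2(F,\gamma)\le\sum_J\frac{|J|}{N}\,\E W^2(F_J,\gamma)\le\Big(\frac A{\sqrt b}+W(\pi_b,\gamma)+\sup_{\ell\ge\lfloor N/b\rfloor}e_\ell\Big)^2.
\]
Together with \eqref{eq:contract}, this proves \eqref{eq:bound}. The last assertion follows from Lemma~\ref{lem:clt} and the mean square form of (F2).
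\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtracting $\mu$ from the observations changes none of the statistics, so let $\mu=0$. Put $\nu_m=\|X_0-X_{0,m}\|_4$ and $Z_t=X_t\otimes X_{t+h}-\C_h$. Regard $(Z_t)$ as driven by the shifted innovations $(\delta_{t+h})$. The identity $x\otimes y-x'\otimes y'=(x-x')\otimes y+x'\otimes(y-y')$ and the Cauchy-Schwarz inequality give
\[
\|Z_0-Z_{0,m}\|_2\le\|X_0\|_4(\nu_{m-h}+\nu_m),\qquad m>h.
\]
Hence both lemmas apply to $(Z_t)$, with $\gamma=\gamma_h$. They also apply to $(X_t)$ and to $(X_{t+h})$. In particular, $\overline X_n=O_P(n^{-1/2})$. Write $n'=n-h$ and
\begin{equation}\label{eq:expand}
\widehat\Y_t=Z_t-\overline X_n\otimes X_{t+h}-X_t\otimes\overline X_n+\big(\C_h+\overline X_n\otimes\overline X_n\big).
\end{equation}
Summing over $t\le n'$ gives $\sqrt n(\widehat\C_h-\C_h)=S_{n'}/\sqrt n+O_P(n^{-1/2})$, and (i) follows from Lemma~\ref{lem:clt}.

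Next apply $R_{n'}$ to \eqref{eq:expand}. The term in brackets does not depend on $t$, so
\[
R_{n'}(\widehat\Y)-R_{n'}(Z)=-\overline X_n\otimes R_{n'}(X_{\cdot+h})-R_{n'}(X)\otimes\overline X_n.
\]
By Lemma~\ref{lem:boot}, $\E^*\|R_{n'}(X)\|^2$ and $\E^*\|R_{n'}(X_{\cdot+h})\|^2$ are $O_P(1)$. The right side therefore has conditional second moment $O_P(1/n)$. Lemma~\ref{lem:boot} for $(Z_t)$ now yields
\[
W\big(\Law^*(R_{n'}(\widehat\Y)),\gamma_h\big)\le W\big(\Law^*(R_{n'}(Z)),\gamma_h\big)+O_P(n^{-1/2})=o_P(1).
\]
This proves (ii), because $\sqrt n(\widehat\C_h^*-\E^*\widehat\C_h^*)=\sqrt{n'/n}\,R_{n'}(\widehat\Y)$ and $n'/n\to1$.

By (F1), the map $F\mapsto d(F,\gamma_h)$ is continuous with respect to $W$. Thus (i), (ii) and the triangle inequality for $d$ give \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Put $\Delta_i=\sqrt{n_i}(\widehat\C_{i,0}-\C_{i,0})$ and $\Delta_i^*=\sqrt{n_i}(\widehat\C_{i,0}^*-\E^*\widehat\C_{i,0}^*)$. The pooled mean cancels in $T_M^*$, so
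\[
T_M^0=\Big\|\sqrt{\tfrac{n_2}{M}}\,\Delta_1-\sqrt{\tfrac{n_1}{M}}\,\Delta_2\Big\|_{HS}^2,\qquad
T_M^*=\Big\|\sqrt{\tfrac{n_2}{M}}\,\Delta^*_1-\sqrt{\tfrac{n_1}{M}}\,\Delta^*_2\Big\|_{HS}^2.
\]
Here $\Delta_1,\Delta_2$ are independent, and $\Delta_1^*,\Delta_2^*$ are independent given the data. Every subsequence has a further subsequence along which Theorem~\ref{thm:main}(ii) holds almost surely for both samples. The two weak limits therefore follow from Theorem~\ref{thm:main} and the continuous mapping theorem.

We may write $T=\sum_j\lambda_j\xi_j^2$, where the $\xi_j$ are independent standard normal variables and the $\lambda_j\ge0$ are the eigenvalues of $(1-\theta)\Gamma_{1,0}+\theta\Gamma_{2,0}$. Unless both operators vanish, some $\lambda_j$ is positive, and $T$ has a continuous distribution function. Weak convergence to such a limit is uniform by P\'olya's theorem, which gives \eqref{eq:kolm}.
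\end{proof}

\begin{proof}[Proof of the claim in Remark~\ref{rem:degenerate}]
Let $\overline\varepsilon_i$ be the average of the signs in sample $i$. Then $\widehat\Y_{i,t}=(1+\overline\varepsilon_i^{\,2}-2\overline\varepsilon_i\varepsilon_{i,t})\,v\otimes v$, and hence
\[
\tfrac n2\,T_M^*=\big(\sqrt n\,\overline\varepsilon_1R_n(\varepsilon_{1,\cdot})-\sqrt n\,\overline\varepsilon_2R_n(\varepsilon_{2,\cdot})\big)^2.
\]
By Lemma~\ref{lem:boot}, the conditional law of $(R_n(\varepsilon_{1,\cdot}),R_n(\varepsilon_{2,\cdot}))$ tends in probability to the standard normal law on $\mathbb{R}^2$. Also, $\sqrt n(\overline\varepsilon_1,\overline\varepsilon_2)$ converges in law to a standard normal vector $(\xi_1,\xi_2)$. By continuous mapping, $P^*(T_M^*\le2/n)$ converges in law to $\Psi(1/(\xi_1^2+\xi_2^2))$, where $\Psi$ is the $\chi_1^2$ distribution function. This limit is not constant. So the difference between $P^*(T_M^*\le2/n)$ and the non-random number $P(T_M\le2/n)$ does not tend to zero in probability.
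\end{proof}

\section*{\sc References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. {\em Annals of Statistics}, {\bf 9}, 1196--1217.
\item Billingsley, P. (1961). The Lindeberg-L\'evy theorem for martingales. {\em Proceedings of the American Mathematical Society}, {\bf 12}, 788--792.
\item Dehling, H., Sharipov, O.Sh. and Wendler, M. (2015). Bootstrap for dependent Hilbert space-valued random variables with application to von Mises statistics. {\em Journal of Multivariate Analysis}, {\bf 133}, 200--215.
\item Gordin, M.I. (1969). The central limit theorem for stationary processes. {\em Soviet Mathematics Doklady}, {\bf 10}, 1174--1176.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\em Journal of the American Statistical Association}, {\bf 58}, 13--30.
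\item H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. {\em Annals of Statistics}, {\bf 38}, 1845--1884.
\item Horv\'ath, L., Kokoszka, P. and Reeder, R. (2013). Estimation of the mean of functional time series and a two-sample problem. {\em Journal of the Royal Statistical Society, Series B}, {\bf 75}, 103--122.
\item Ibragimov, I.A. (1963). A central limit theorem for a class of dependent random variables. {\em Theory of Probability and its Applications}, {\bf 8}, 83--89.
\item Kokoszka, P. and Reimherr, M. (2013). Asymptotic normality of the principal components of functional time series. {\em Stochastic Processes and their Applications}, {\bf 123}, 1546--1562.
\item K\"unsch, H.R. (1989). The jackknife and the bootstrap for general stationary observations. {\em Annals of Statistics}, {\bf 17}, 1217--1241.
\item Liu, R.Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In {\em Exploring the Limits of Bootstrap} (R. LePage and L. Billard, eds.), 225--248. Wiley, New York.
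\item Pilavakis, D., Paparoditis, E. and Sapatinas, T. (2019). Moving block and tapered block bootstrap for functional time series with an application to the $K$-sample mean problem. {\em Bernoulli}, {\bf 25}, 3496--3526.
\item Pilavakis, D., Paparoditis, E. and Sapatinas, T. (2020). Testing equality of autocovariance operators for functional time series. {\em Journal of Time Series Analysis}, {\bf 41}, 571--589. Statements are cited from arXiv:1901.08535.
\item Politis, D.N., Romano, J.P. and Wolf, M. (1999). {\em Subsampling}. Springer, New York.
\item Radulovi\'c, D. (1996). The bootstrap of the mean for strong mixing sequences under minimal conditions. {\em Statistics and Probability Letters}, {\bf 28}, 65--72.
\item Sharipov, O.Sh. and Wendler, M. (2020). Bootstrapping covariance operators of functional time series. {\em Journal of Nonparametric Statistics}, {\bf 32}, 648--666.
\item Tewes, J., Politis, D.N. and Nordman, D.J. (2019). Convolved subsampling estimation with applications to block bootstrap. {\em Annals of Statistics}, {\bf 47}, 468--496.
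\item Zhai, P.S., Kolar, M. and Wu, W.B. (2026). Simultaneous inference for covariance and precision matrices of long-range dependent time series. arXiv:2604.16219.
\end{list}
}

\end{document}
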